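\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ep}{{\cal E}_+}
\newcommand{\Em}{{\cal E}_-}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{A short proof of the absence of a linear ablation growth rate
for the quasi-isobaric model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Euler equations with a thermal conductivity proportional to
$T^\nu$, $\nu>1$, in the quasi-isobaric approximation of Kull and Anisimov. The
normal modes of a stationary ablation front solve a fifth order differential
system, which depends on two physical parameters $\alpha,\beta$ and on a reduced
growth rate $\gamma$. A theorem of Lafitte states that its Evans function has no
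zero with $\Re\gamma\geq0$, $|\gamma|\leq M$, $\beta\in[\frac1M,M]$, once $\alpha$
is small enough.

We give a short proof of this theorem which does not compute the Evans function.
Elementary a priori estimates show that a sequence of zeros with $\alpha\to0$
would produce a non-trivial solution of a boundary value problem on a half-line,
in which only the parameter $\nu$ remains. The Laplace transform turns this
problem into a $2\times2$ system with a positive definite matrix, and the
positivity forces the solution to vanish.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The purpose of this paper is to give a simple proof of the main theorem of
Lafitte \cite[Theorem 4]{Laf}, with the same hypotheses and the same uniformity in
the parameters. The problem is singular because the density tends to zero, at an
algebraic rate, on one side of the front. We use no result of \cite{Laf}. Apart
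from elementary analysis, we need only the classical theorems of Perron and
Levinson. They are stated in the Annex, and they serve only to relate the Evans
function and the growth rates to two spaces of solutions.

We first recall the model and the definition of a growth rate. We then describe
the steps of the proof and state the result.

\subsection{Physical model}

The density $\rho$, the velocity $\vec u$, the pressure $p$ and the temperature $T$
of a fluid in the plane $(x,z)$, in the gravity field $\vec g=-g\vec e_x$, satisfy
in the quasi-isobaric approximation \cite{KA,Kull}
$$
\left\{\begin{array}{l}
\partial_t\rho+\mbox{div}(\rho\vec u)=0\\
\partial_t(\rho\vec u)+\mbox{div}(\rho\vec u\otimes\vec u)+\nabla p=\rho\vec g\\
\mbox{div}(C_p\rho T\vec u-K_0T^\nu\nabla T)=0,\qquad \rho T=\rho_aT_a.
\end{array}\right.
$$
The index $\nu>1$ is fixed throughout. The dense fluid arrives from $x=+\infty$
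with density $\rho_a$, temperature $T_a$ and speed $V_a$. Put
$L_0=K_0T_a^\nu/(C_p\rho_aV_a)$ and $y=x/L_0$. The stationary front has density
$\rho_a\xi(y)$ and velocity $-V_a\vec e_x/\xi(y)$, where
\begin{equation}\label{xi}
\frac{d\xi}{dy}=\xi^{\nu+1}(1-\xi),\qquad \xi(0)=\xi_0=\frac{\nu+1}{\nu+2}.
\end{equation}
The function $\xi$ increases from $0$ to $1$.

\subsection{Linear growth rates and statement of the result}

For a perturbation proportional to $e^{ikz+\sigma t}$, define $\alpha,\beta>0$ and
$\gamma\in\mathbb C$ by
$$\alpha\beta=kL_0,\qquad \frac\alpha\beta=\frac{gL_0}{V_a^2},\qquad
\gamma=\frac{\sigma}{\sqrt{gk}}.$$
The object of the theorem is the linearized system, called the Kull-Anisimov system
in \cite{Laf}:
\begin{equation}\label{KA}
\frac{dX}{dy}+M_0X=0,\qquad
M_0=\begin{pmatrix}
0&0&\alpha\beta\xi&\alpha\gamma\xi^{\nu+2}&0\\
\alpha\gamma&0&-\alpha\beta&\frac\alpha\beta\xi^{\nu+2}&0\\
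\frac{2\alpha\beta}{\xi}&\alpha\beta&-\alpha\gamma\xi&\alpha\beta\xi^\nu&0\\
\frac1\xi&0&0&\xi^\nu&-1\\
0&0&\alpha\beta&-\alpha^2\beta^2&0
\end{pmatrix}.
\end{equation}
The components $x_1,x_2,x_3,x_5$ of $X$ are the scaled perturbations of the fluxes
of mass, momentum and energy in the direction $x$, and $x_4$ is that of
$T^{\nu+1}$.

\begin{Definition}\label{growth}
A number $\gamma$ with $\Re\gamma\geq0$ is a linear growth rate if (\ref{KA}) has a
non-zero solution which tends to $0$ as $y\to\pm\infty$.
\end{Definition}

Stabilization by ablation was derived by formal asymptotic methods by Sanz
\cite{Sanz} and by Betti, Goncharov and their coauthors \cite{BGMV,GBMSV}. The only
earlier proof of the theorem below that we know is that of \cite{Laf}. It works
with the two systems of order ten induced by (\ref{KA}) on $\Lambda^2(\mathbb C^5)$
and $\Lambda^3(\mathbb C^5)$. The first is solved by a power series, whose
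coefficients are estimated by induction in order to extend it through the front.
The second is solved by successive Volterra constructions. The two solutions are
matched, and the limit of the Evans function $Ev(\alpha,\beta,\gamma)$ is studied
through a recurrence with ten components. None of these constructions is needed
here.

In Section \ref{sprofile} we rescale the system. The changes of unknowns and the
limiting model system used there are those of \cite{Laf}. In Section \ref{sevans}
we check, in the framework of Alexander, Gardner and Jones \cite{AGJ}, that a zero
of $Ev$ gives a solution which decays in the dense fluid and does not grow too fast
in the light fluid. In Section \ref{sdense} we prove that the first property makes
the solution small at the front, compared with its size at distance $1/k$ in the
light fluid. In Section \ref{shyper} we express the second property by a uniform
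estimate, using an indefinite quadratic form as in the theory of dichotomies
\cite{Cop2}. We then show that the model system has no non-zero solution with both
properties. This is the central step (Proposition \ref{pmodel}). It combines
Laplace's classical method for equations with affine coefficients with the
observation that the transformed system has a sign.

Section \ref{sfinal} concludes by compactness. The general strategy of passing to a
limiting problem and excluding its eigenvalues by an estimate was used for strong
viscous shocks by Humpherys, Lafitte and Zumbrun \cite{HLZ}. We obtain the
following statement.

\paragraph{Theorem}
{\bf For every $M>0$ there is $\alpha_*>0$ such that
$Ev(\alpha,\beta,\gamma)\neq0$ whenever $0<\alpha<\alpha_*$,
$\frac1M\leq\beta\leq M$, $|\gamma|\leq M$ and $\Re\gamma\geq0$. No such $\gamma$
is a linear growth rate.}

\section{Rescaling of the quasi-isobaric model}\label{sprofile}

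From now on $t$ is a space variable, and a dot denotes $d/dt$. We put
$$\eps=\alpha\beta,\qquad r=\frac\gamma\beta,\qquad G=\frac1{\beta^2},\qquad
t=-\eps y,\qquad a=\frac{\xi^\nu}{\eps}.$$
The dense fluid thus lies in $t<0$. We fix $K>0$ and assume
\begin{equation}\label{hyp}
0<\eps\leq1,\qquad \Re r\geq0,\qquad |r|\leq K,\qquad 0<G\leq K.
\end{equation}
The letter $C$ denotes positive constants which depend only on $\nu$ and $K$.

\subsection{Behavior of the stationary solution}

\begin{lemma}\label{lprofile}
Let $c=\xi_0^{\nu+1}$.
\begin{enumerate}
\item For $t\leq0$ we have $\xi\geq\xi_0$, $a\geq c/\eps$ and
$1-\xi\leq e^{ct/\eps}$.
\item For $t>0$ we have $\xi\leq\xi_0$, $t/C\leq 1/a\leq C(\eps+t)$ and
$\xi\leq C(\eps/t)^{1/\nu}$.
\item As $\eps\to0$, we have $\xi\to0$ and $a\to1/(\nu t)$, uniformly for $t$ in
compact subsets of $]0,+\infty[$.
\end{enumerate}
\end{lemma}

\paragraph{Proof} Equation (\ref{xi}) gives
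\begin{equation}\label{xit}
\dot\xi=-a\xi(1-\xi),\qquad
\frac1{a(t)}=\eps\xi_0^{-\nu}+\nu\int_0^t(1-\xi)\,d\tau.
\end{equation}
For $t\leq0$, the logarithmic derivative of $1-\xi$ is $a\xi\geq c/\eps$, which
gives item 1. For $t>0$ we have $1-\xi_0\leq1-\xi\leq1$ and $\xi=(\eps a)^{1/\nu}$,
which gives item 2. Finally (\ref{xit}), item 2 and $\nu>1$ give
$|a^{-1}-\nu t|\leq C(\eps+\eps^{1/\nu}t^{1-1/\nu})$. \fin

\subsection{Two formulations of the linearized system}

In the unknowns $Z=(m,q,v,\theta,w)=(x_1/\xi,\,x_2,\,x_3,\,\eps x_4,\,x_5)$, the
system (\ref{KA}) is
\begin{equation}\label{Z}
\left\{\begin{array}{l}
\dot m=v+a(1-\xi)m+ra\xi\theta\\
\dot q=-v+r\xi m+Ga\xi^2\theta\\
\dot v=2m+q+a\theta-r\xi v\\
\dot\theta=m-w+a\theta\\
\dot w=v-\theta.
\end{array}\right.
\end{equation}
It has the form
\begin{equation}\label{ANR}
\dot Z=(A+aN+R)Z,\qquad |R|\leq C\xi(1+a),
\end{equation}
where
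$$AZ=(v,\,-v,\,2m+q,\,m-w,\,v-\theta),\qquad NZ=(m,\,0,\,\theta,\,\theta,\,0).$$
The matrix $A$ is block triangular, with eigenvalues $0,\pm1$ for the block
$(m,q,v)$ and $\pm1$ for the block $(\theta,w)$. It satisfies $A^3=A$, so it is
diagonalizable. By Lemma \ref{lprofile}, as $\eps\to0$ the coefficients of
(\ref{ANR}) converge, locally uniformly in $t>0$, to those of the model system
\begin{equation}\label{model}
\dot Z=\Big(A+\frac1{\nu t}N\Big)Z.
\end{equation}

The coefficient $a$ is large in the dense fluid and in the front. It is removed by
the combinations
\begin{equation}\label{Ydef}
j=\xi(m-r\theta),\qquad n=q-G\xi\theta,\qquad f=v-\theta,\qquad
h=\frac{\xi\theta}{1-\xi}.
\end{equation}
Indeed (\ref{xit}) and (\ref{Z}) give $\frac d{dt}(\xi m)=\xi v+ra\xi^2\theta$ and
$\frac d{dt}(\xi\theta)=\xi(m-w)+a\xi^2\theta$, hence
\begin{equation}\label{Y}
\left\{\begin{array}{l}
dj/dt=\xi v-r\xi(m-w)\\
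dn/dt=-v+r\xi m-G\xi(m-w)\\
df/dt=m+q+w-r\xi v\\
dh/dt=\xi(m-w)/(1-\xi)\\
dw/dt=f.
\end{array}\right.
\end{equation}

\section{The Evans function of the Kull-Anisimov system}\label{sevans}

In this section the parameters are fixed. We identify a solution $X$ of (\ref{KA})
with the corresponding solution $Z$ of (\ref{Z}), and we introduce the spaces of
solutions
$$\Ep=\{Z:\ e^{-t/2}Z\to0\mbox{ as }t\to-\infty\},\qquad
\Em=\{Z:\ e^{-t/2}Z\to0\mbox{ as }t\to+\infty\}.$$
The index is the sign of $y$. The word \emph{exponent} means the exponential rate
of growth of a solution, as defined in the Annex.

\subsection{The modes at infinity}

As $y\to+\infty$, the matrix $-M_0$ converges exponentially to its value at
$\xi=1$. To find the eigenvalues of this limit, put $\xi=1$ and $a=1/\eps$ in
(\ref{Z}). The pair $(\theta,m-w)$ then solves a closed system, equivalent to
$\ddot\theta=a\dot\theta+(1+ra)\theta$. On the invariant subspace $\theta=m-w=0$,
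the characteristic polynomial is $(\mu+r)(\mu^2-1)$. In the variable $y$ the
eigenvalues are therefore
$$\eps r,\qquad \pm\eps,\qquad
\lambda_\pm=-\tfrac12\pm\sqrt{\tfrac14+\eps r+\eps^2}.$$
The square root has real part at least $(\frac14+\eps^2)^{1/2}$, so that
$\Re\lambda_+>0$ and $\Re\lambda_-<-\eps$. By Perron's theorem, $\Ep$ has dimension
2 and has a basis whose exponents in $y$ are $\Re\lambda_-$ and $-\eps$.

As $t\to+\infty$, the matrix of (\ref{ANR}) tends to $A$. Hence $\Em$ has dimension
3 and has a basis whose exponents in $t$ are $-1,-1,0$. These exponents are the
same for $X$ and for $Z$, because $1\leq1/\xi=O(t^{1/\nu})$.

\subsection{Zeros of the Evans function}

Exterior products of two or three solutions of (\ref{KA}) solve induced systems on
$\Lambda^2(\mathbb C^5)$ or $\Lambda^3(\mathbb C^5)$.

\begin{Definition}\label{evans}
Let $w_+^{(2)}$ be a non-zero solution of the system on $\Lambda^2(\mathbb C^5)$
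with exponent $\Re\lambda_--\eps$ as $y\to+\infty$. Let $w_-^{(3)}$ be a non-zero
solution of the system on $\Lambda^3(\mathbb C^5)$ with exponent $-2$ as
$t\to+\infty$. The Evans function is
$$Ev(\alpha,\beta,\gamma)=\alpha\beta\,w_+^{(2)}(0)\wedge w_-^{(3)}(0).$$
\end{Definition}

The function of \cite{Laf} corresponds to one choice of these solutions. There
$w_+^{(2)}$ behaves as $e^{(\lambda_--\eps)y}$, and $w_-^{(3)}$ behaves, up to powers
of $t$, as $\exp(-2t-r\int^t\xi)=e^{-2t+o(t)}$. The next proposition shows that the
choice has no effect on the zeros.

\begin{prop}\label{pevans}
\begin{enumerate}
\item The solutions $w_+^{(2)}$ and $w_-^{(3)}$ exist and are unique up to non-zero
factors. We have $Ev(\alpha,\beta,\gamma)=0$ if and only if $\Ep\cap\Em\neq\{0\}$.
\item A bounded solution $X$ of (\ref{KA}) belongs to $\Ep\cap\Em$ if
$\Re\gamma>0$, or if $\Re\gamma=0$ and $X\to0$ as $y\to+\infty$.
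\end{enumerate}
\end{prop}

\paragraph{Proof} The limiting eigenvalues of the induced systems are the sums of
two, or three, of the eigenvalues found above (we use the unknowns $Z$ as
$t\to+\infty$). In each case exactly one sum has the smallest real part, namely
$\lambda_--\eps$, or $-2$. By Perron's theorem, the solutions with the smallest
exponent form a line. This line contains the exterior product of the above basis of
$\Ep$, or of $\Em$, since the exponent of a product is at most the sum of the
exponents. Thus $Ev$ is a non-zero multiple of the determinant of these five
solutions, which proves item 1.

If $X$ is bounded, then $Z=O(t^{1/\nu})$ as $t\to+\infty$, so $Z\in\Em$. If
$\Re r>0$, a non-positive exponent as $y\to+\infty$ is at most $-\eps$, so
$Z\in\Ep$. If $\Re r=0$, the five eigenvalues are distinct, because
$\lambda_+=\eps$ would require $r=1$. Levinson's theorem then shows that a solution
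tending to $0$ contains only the modes $\lambda_-$ and $-\eps$, so again $Z\in\Ep$.
\fin

\paragraph{Remark} The decay required in Definition \ref{growth} matters when
$\Re\gamma=0$. The mode $\eps r$ is then neutral. The solutions which are merely
bounded as $y\to+\infty$ form a space of dimension 3, which necessarily contains a
non-zero element of $\Em$.

\section{Estimates of the solution in the overdense region}\label{sdense}

This section provides the boundary condition at $t=0$ for the model system.

\begin{prop}\label{pfront}
There is $\eps_0>0$, depending only on $\nu$ and $K$, such that for
$\eps\leq\eps_0$ every $Z\in\Ep$ satisfies
$$|Z(t)|\leq C(\eps+t)^{1/\nu}|Z(1)|,\qquad 0\leq t\leq1.$$
\end{prop}

We first show that $m(0)$ and $\theta(0)$ control $Z(0)$. We then show that these
two components are small.

\subsection{The region $t\leq0$}

\begin{lemma}\label{ldense}
There is $\eps_0>0$, depending only on $\nu$ and $K$, such that for
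$\eps\leq\eps_0$ every $Z\in\Ep$ satisfies $|Z(0)|\leq C(|m(0)|+|\theta(0)|)$.
\end{lemma}

\paragraph{Proof} Assume $\eps\leq c$ and let $L=\sup_{t\leq0}e^{-t/2}|Z(t)|$, which
is finite. Throughout the proof $t\leq0$. We integrate $\dot\theta-a\theta=m-w$
from $0$ to $t$. As $a\geq c/\eps\geq1$, we get
\begin{equation}\label{theta}
\begin{aligned}
|\theta(t)|&\leq e^{ct/\eps}|\theta(0)|
+2L\int_t^0e^{-c(\tau-t)/\eps}e^{\tau/2}d\tau\\
&\leq e^{ct/\eps}|\theta(0)|+C\eps Le^{t/2}.
\end{aligned}
\end{equation}
Write $\equiv$ for equality up to a term bounded by $C(|\theta|+(1-\xi)|Z|)$. By
(\ref{Ydef}) we have $m\equiv j$, $q\equiv n$ and $v\equiv f$, so (\ref{Y}) gives
$$\frac{dj}{dt}\equiv f-r(j-w),\qquad \frac{dn}{dt}\equiv-f+rj-G(j-w),\qquad
\frac{df}{dt}\equiv j+n+w-rf.$$
Introduce
$$D=(D_1,D_2,D_3)=\big(j-w,\ \ j+n-f+(1-r)w,\ \ f-w\big).$$
(These three quantities vanish on the decaying potential flow of the uniform fluid
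$\xi=1$.) The last relations and $\dot w=f$ give
$$\dot D+BD=E,\qquad B=\begin{pmatrix}r&0&0\\ G&1&0\\ 0&-1&r\end{pmatrix},$$
with $E\equiv0$. By (\ref{theta}) and Lemma \ref{lprofile},
$|E(t)|\leq CL(e^{ct/\eps}+\eps e^{t/2})$.

The matrix $B$ is bounded and triangular, and its diagonal entries have
non-negative real parts. Hence $|e^{-\tau B}|\leq C(1+\tau)^2\leq Ce^{\tau/4}$ for
$\tau\geq0$. Since $|D(t)|\leq CLe^{t/2}$, we may integrate from $-\infty$ with no
boundary term:
\begin{equation}\label{D}
|D(t)|\leq C\int_{-\infty}^te^{(t-\tau)/4}|E(\tau)|\,d\tau\leq C\eps Le^{t/2}.
\end{equation}
Next we integrate $\dot w-w=D_3$ from $0$ to $t$, with $w(0)=j(0)-D_1(0)$. This
yields
\begin{equation}\label{w}
|w(t)|\leq(|j(0)|+C\eps L)\,e^{t/2}.
\end{equation}
From $D$, $w$, $\theta$ one recovers successively $j,f,n$ and then $m,q,v$, with
bounded coefficients because $\xi\geq\xi_0$. So (\ref{theta}), (\ref{D}) and
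(\ref{w}) give
$$L\leq C(|m(0)|+|\theta(0)|)+C\eps L.$$
For $\eps$ small the last term is absorbed by the left hand side, and
$|Z(0)|\leq L$. \fin

\subsection{Extension through the front}

\paragraph{Proof of Proposition \ref{pfront}} We may assume $|Z(1)|=1$. Let
$0<t\leq1$ and $\kappa=a^{1/\nu}=\eps^{-1/\nu}\xi$. Lemma \ref{lprofile} gives
$$\kappa\leq Ct^{-1/\nu},\qquad \kappa^{-1}\leq C(\eps+t)^{1/\nu}\leq C,\qquad
1-\xi\geq1-\xi_0.$$
Consider
$$U=\big(\eps^{-1/\nu}j,\,n,\,f,\,\eps^{-1/\nu}h,\,w\big)
=\Big(\kappa(m-r\theta),\,n,\,f,\,\frac{\kappa\theta}{1-\xi},\,w\Big).$$
The second expression shows that
$$|m|+|\theta|\leq C\kappa^{-1}|U|,\qquad |Z|\leq C|U|,\qquad |U(1)|\leq C.$$
The first expression and (\ref{Y}) show that
$|\dot U|\leq C\kappa|Z|\leq Ct^{-1/\nu}|U|$. The function $t^{-1/\nu}$ is
integrable at $0$ because $\nu>1$. Gronwall's lemma, applied from $t=1$, gives
$|U|\leq C$ on $[0,1]$. On this interval we thus have
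$$|Z|\leq C,\qquad |m|+|\theta|\leq C(\eps+t)^{1/\nu}.$$
Lemma \ref{ldense} now gives $|Z(0)|\leq C\eps^{1/\nu}$. By (\ref{Y}) the
derivatives of $n,f,w$ are bounded by $C|Z|\leq C$, hence
$$|n|+|f|+|w|\leq C(\eps^{1/\nu}+t)\leq C(\eps+t)^{1/\nu}.$$
The same bound follows for $q=n+G\xi\theta$ and $v=f+\theta$. \fin

\section{Study of the hypergeometric region}\label{shyper}

\subsection{A uniform estimate at infinity}

\begin{prop}\label{pfar}
There is $t_1\geq1$, depending only on $\nu$ and $K$, such that every $Z\in\Em$
satisfies
$$\int_{t_1}^{+\infty}e^{-t}|Z(t)|^2dt\leq C|Z(t_1)|^2.$$
\end{prop}

\paragraph{Proof} Choose a Hermitian norm $\|\cdot\|$ on $\mathbb C^5$ for which the
three eigenspaces of $A$ are orthogonal, and write $Z=Z^++Z^0+Z^-$ according to the
eigenvalues $1,0,-1$. By (\ref{ANR}) and Lemma \ref{lprofile}, there is $t_1\geq1$
such that $\|aN+R\|\leq\frac14$ for $t\geq t_1$ and for all parameters satisfying
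(\ref{hyp}). Let
$$H=\|Z^+\|^2-\|Z^0\|^2-\|Z^-\|^2=2\|Z^+\|^2-\|Z\|^2.$$
For $t\geq t_1$ we have
$$\dot H\geq2\|Z^+\|^2+2\|Z^-\|^2-\tfrac12\|Z\|^2\geq H+\tfrac12\|Z\|^2,$$
that is, $\frac d{dt}(e^{-t}H)\geq\frac12e^{-t}\|Z\|^2$. We integrate over
$[t_1,+\infty[$. As $|H|\leq\|Z\|^2$ and $Z\in\Em$, the term at infinity vanishes,
and the estimate follows. \fin

\subsection{Laplace transform of the model system}

\begin{prop}\label{pmodel}
Let $Z$ solve (\ref{model}) on $]0,+\infty[$. If $Z(t)=O(t^{1/\nu})$ as $t\to0$ and
$\int_1^{+\infty}e^{-t}|Z|^2dt<\infty$, then $Z=0$.
\end{prop}

\paragraph{Proof} For real $s>\frac12$, the functions $Z$ and $Z/t$ are integrable
against $e^{-st}$ on $]0,+\infty[$, by the hypotheses and the Cauchy-Schwarz
inequality. By (\ref{model}), so is $\dot Z$. Put
$$\hat Z(s)=\int_0^{+\infty}e^{-st}Z\,dt,\qquad
\Phi(s)=\begin{pmatrix}\phi\\ \psi\end{pmatrix}
=\int_0^{+\infty}\frac{e^{-st}}{\nu t}\begin{pmatrix}m\\ \theta\end{pmatrix}dt.$$
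The function $\Phi$ is smooth for $s>\frac12$, and $-\nu\Phi'=(\hat m,\hat\theta)$.
Since $Z$ vanishes at $0$, the transform of $\dot Z$ is $s\hat Z$, and
(\ref{model}) becomes
$$s\hat m=\hat v+\phi,\qquad s\hat q=-\hat v,\qquad s\hat v=2\hat m+\hat q+\psi,$$
$$s\hat\theta=\hat m-\hat w+\psi,\qquad s\hat w=\hat v-\hat\theta.$$
We multiply the third and fourth equations by $s$ and substitute the other three:
$$(s^2-1)\hat v=2\phi+s\psi,\qquad (s^2-1)\hat\theta=\phi+s\psi.$$
The first equation then gives $(s^2-1)\hat m=(s+\frac1s)\phi+\psi$. Therefore
\begin{equation}\label{key}
\nu(s^2-1)\,\Phi'=-S(s)\Phi,\qquad
S(s)=\begin{pmatrix}s+\frac1s&1\\ 1&s\end{pmatrix}.
\end{equation}
The matrix $S(s)$ is real and symmetric. For $s\geq1$ we have
$S(s)\geq S(1)\geq\frac13I$, the eigenvalues of $S(1)$ being $(3\pm\sqrt5)/2$.
Hence
$$\frac d{ds}|\Phi|^2\leq-\frac{2}{3\nu(s^2-1)}|\Phi|^2,\qquad s>1.$$
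This means that the non-negative function
$$\Big(\frac{s-1}{s+1}\Big)^{\frac1{3\nu}}|\Phi(s)|^2$$
is non-increasing on $]1,+\infty[$. It tends to $0$ as $s\to1$, because $\Phi$ is
continuous at $1$. So $\Phi=0$ on $]1,+\infty[$, and $m=\theta=0$ by the injectivity
of the Laplace transform. The first, third and fourth equations of (\ref{model})
then give $v=0$, $q=0$ and $w=0$. \fin

\section{Absence of an instability growth rate}\label{sfinal}

We can now prove the result announced in the Introduction.

\begin{theo}\label{main}
Let $\nu>1$ and $M>0$. There is $\alpha_*>0$ such that, for $0<\alpha<\alpha_*$,
$\frac1M\leq\beta\leq M$, $|\gamma|\leq M$ and $\Re\gamma\geq0$,
$$Ev(\alpha,\beta,\gamma)\neq0,$$
and $\gamma$ is not a linear growth rate. If moreover $\Re\gamma>0$, the system
(\ref{KA}) has no non-zero bounded solution.
\end{theo}

\paragraph{Proof} We have $\eps\leq M\alpha$, $|r|\leq M^2$ and $G\leq M^2$. Take
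$K=M^2$. By Proposition \ref{pevans}, it is enough to find $\eps_*>0$ such that
$\Ep\cap\Em=\{0\}$ whenever (\ref{hyp}) holds and $\eps<\eps_*$.

Suppose that there is no such $\eps_*$. Then there are parameters
$(\eps_i,r_i,G_i)$ satisfying (\ref{hyp}), with $\eps_i\to0$, and corresponding
solutions $Z_i\in\Ep\cap\Em$ with $|Z_i(1)|=1$. After extraction of a subsequence,
$Z_i(1)$ converges. The coefficients of (\ref{ANR}) converge to those of
(\ref{model}), locally uniformly on $]0,+\infty[$. By continuous dependence, $Z_i$
converges locally uniformly to a solution $Z$ of (\ref{model}) with $|Z(1)|=1$.

Passing to the limit in Proposition \ref{pfront}, we get $|Z(t)|\leq Ct^{1/\nu}$
for $0<t\leq1$. Proposition \ref{pfar} and Fatou's lemma give
$\int_{t_1}^{+\infty}e^{-t}|Z|^2dt\leq C|Z(t_1)|^2$. Hence $Z=0$ by Proposition
\ref{pmodel}, which contradicts $|Z(1)|=1$. \fin

\paragraph{Remark} The proof uses only (\ref{hyp}) and the smallness of $\eps$, and
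it needs no positive lower bound on $G$. In physical variables, there is thus no
growth rate with $\Re\sigma\geq0$ and $|\sigma|\leq KkV_a$, provided that
$g\leq KkV_a^2$ and $kL_0<\eps_*(\nu,K)$. The compactness argument does not give a
value for $\eps_*$.

\section{Annex: asymptotically constant differential systems}

We state the two classical results used in Section \ref{sevans}. Consider
$dW/d\tau=P(\tau)W$ in $\mathbb C^d$, where $P$ is continuous on $[0,+\infty[$ and
has a limit $P_\infty$ at $+\infty$.

\paragraph{Perron's theorem} (\cite{Per}; see \cite[Chapter IV]{Cop1} or
\cite[Chapter X]{Har}.) {\it For every non-zero solution $W$, the limit
$\lim_{\tau\to+\infty}\tau^{-1}\log|W(\tau)|$, called the exponent of $W$, exists
and is the real part of an eigenvalue of $P_\infty$. For every real $\mu$, the
solutions of exponent at most $\mu$ form, together with $0$, a vector space. Its
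dimension is the number of eigenvalues of $P_\infty$ of real part at most $\mu$,
counted with multiplicity.}

\paragraph{Levinson's theorem} (A special case of \cite[Chapter 3, Theorem
8.1]{CL}.) {\it Assume that $P-P_\infty$ is integrable and that $P_\infty$ has $d$
distinct eigenvalues $\lambda_l$, with eigenvectors $e_l$. Then there is a basis of
solutions $W_l$ such that $e^{-\lambda_l\tau}W_l(\tau)\to e_l$ as
$\tau\to+\infty$.}

\begin{thebibliography}{99}

\bibitem{AGJ} J. Alexander, R. Gardner and C. Jones, A topological invariant arising
in the stability analysis of travelling waves, {\it J. Reine Angew. Math.} 410
(1990), 167--212.

\bibitem{BGMV} R. Betti, V. N. Goncharov, R. L. McCrory and C. P. Verdon,
Self-consistent cutoff wave number of the ablative Rayleigh-Taylor instability,
{\it Phys. Plasmas} 2 (1995), 3844.

\bibitem{CL} E. A. Coddington and N. Levinson, {\it Theory of Ordinary Differential
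Equations}, McGraw-Hill, 1955.

\bibitem{Cop1} W. A. Coppel, {\it Stability and Asymptotic Behavior of Differential
Equations}, Heath, 1965.

\bibitem{Cop2} W. A. Coppel, {\it Dichotomies in Stability Theory}, Lecture Notes in
Mathematics 629, Springer, 1978.

\bibitem{GBMSV} V. N. Goncharov, R. Betti, R. L. McCrory, P. Sorotokin and C. P.
Verdon, Self-consistent stability analysis of ablation fronts with large Froude
numbers, {\it Phys. Plasmas} 3 (1996), 1402.

\bibitem{Har} P. Hartman, {\it Ordinary Differential Equations}, Wiley, 1964.

\bibitem{HLZ} J. Humpherys, O. Lafitte and K. Zumbrun, Stability of isentropic
viscous shock profiles in the high-Mach number limit, arXiv:0705.4244.

\bibitem{Kull} H. J. Kull, Incompressible description of Rayleigh-Taylor
instabilities in laser-ablated plasmas, {\it Phys. Fluids B} 1 (1989), 170.

\bibitem{KA} H. J. Kull and S. I. Anisimov, Ablative stabilization in the
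incompressible Rayleigh-Taylor instability, {\it Phys. Fluids} 29 (1986), 2067.

\bibitem{Laf} O. Lafitte, Study of the linear ablation growth rate for the
quasi-isobaric model of Euler equations with thermal conductivity, arXiv:0707.0094.

\bibitem{Per} O. Perron, \"Uber Stabilit\"at und asymptotisches Verhalten der
Integrale von Differentialgleichungssystemen, {\it Math. Z.} 29 (1929), 129--160.

\bibitem{Sanz} J. Sanz, Self-consistent analytical model of the Rayleigh-Taylor
instability in inertial confinement fusion, {\it Phys. Rev. Lett.} 73 (1994), 2700.

\end{thebibliography}

\end{document}
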